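# Twin Stars in Palatini Gravity: Existence Theorems and the Exact Seidov Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study twin stars analytically in Palatini $f(\mathcal R)=\mathcal R+\beta\mathcal R^2$ gravity. Numerical work has indicated that a particular equation of state without twins in General Relativity acquires them for $\beta<0$. We prove that the phenomenon occurs for both signs of $\beta$. For $\beta>0$, every equation of state in a wide class, with or without a phase transition, has radially stable twins for an interval of couplings ending at an explicit value. For $\beta<0$, a strong transition below a universal chemical potential gives twins whatever the high-density phase is. We also derive the Seidov limit of the theory, which is shifted for $\beta>0$ and absent for $\beta<0$.

## I. Introduction

General Relativity (GR) is well tested in vacuum and in weak fields, but much less so inside dense matter. Neutron stars probe this regime. Their masses and radii, however, depend both on the equation of state (EoS) and on the theory of gravity. Twin stars, two stable stars of equal mass and different radii, are often proposed as evidence of a strong phase transition (PT) [2, 3]. It is therefore important to know whether gravity can produce them.

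Lope-Oter and Wojnar [1] examined this question in quadratic Palatini gravity. They found numerically an EoS that has no twins in GR but has them for negative coupling, and called this case category Ia. Positive coupling gave no twins in that example. They also noted that Seidov's criterion [4] had not been derived for this theory.

A Seidov limit has since been obtained in the metric formulation of $R^2$ gravity [5], and twin-like branches have been found numerically in scalar-tensor gravity [6]. In Eddington-inspired Born-Infeld gravity, Sham, Leung and Lin [7] showed that a first-order PT becomes a constant-pressure layer for one sign of the coupling and obstructs equilibrium for the other. Light scalar fields can induce a PT or a new ground state of nuclear matter [8].

Our starting point is the known fact that Palatini theories can be written as GR with modified matter [9]. For the quadratic model, the modification is a flow driven by the squared trace of the energy-momentum tensor [10]. From it we obtain three main results:

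1. the exact Seidov limit of the theory (Theorem 1);
2. twin stars for a wide class of EoS at positive coupling (Theorem 2);
3. twin stars independent of the high-density phase at negative coupling (Theorem 3).

As a corollary, a single causal EoS has no twins in GR and has twins for both signs of the coupling. Stability is established from the pulsation equation. We use the name Ia for any EoS that has twins in Palatini gravity and none in GR, without the restriction $M\ge2M_\odot$ of [1].

Section II describes the EoS and the stability tests in GR. Section III applies them to Palatini gravity, and Section IV contains our conclusions. We take $G=c=1$, $\kappa^2=8\pi$ and signature $(-,+,+,+)$.

## II. Phase transitions in neutron stars and twin stars

We describe cold matter by its pressure $P(\mu)$, where the chemical potential $\mu$ is measured in units of its zero-pressure value. We write
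$$n=\frac{dP}{d\mu},\quad \varepsilon=\mu n-P,\quad h=\ln\mu,\quad c_s^2=\frac{dP}{d\varepsilon},\quad \Theta=\varepsilon-3P .$$

We call an EoS *admissible* if it has the following properties. It satisfies $P=0$ for $\mu\le1$. For $\mu>1$ it is convex and piecewise $C^2$, with finitely many pieces, and the one-sided values of $P''$ are finite and positive. Its surface is polytropic:
$$\frac{d\varepsilon}{dh}=kNh^{N-1}(1+o(1))\quad(h\to0),\qquad 1<N<3 . \tag{1}$$

A first-order PT is a jump from the hadronic density $\varepsilon_H$ to the exotic density $\varepsilon_E=\varepsilon_H+\Delta\varepsilon$ at fixed $(\mu_t,P_t)$. As in [1], the mixed states on this horizontal segment are part of the EoS.

For the metric $\mathrm{diag}(-e^{2\nu},e^{2\lambda},r^2,r^2\sin^2\theta)$, with $e^{-2\lambda}=1-2m/r$, the Tolman-Oppenheimer-Volkoff (TOV) equations are
$$m'=4\pi r^2\varepsilon,\qquad \nu'=-h'=\gamma:=\frac{m+4\pi r^3P}{r(r-2m)} . \tag{2}$$
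A star has central value $h_c$, radius $R$ and mass $M$.

In this section $\varepsilon(h)$ may be any non-decreasing function that is positive for $h>0$. Buchdahl's bound $2m/r\le8/9$ then holds at every radius [11]. Solutions for a non-smooth EoS are obtained by smoothing it and applying the Arzelà-Ascoli theorem.

Under (1) the radius is finite, by the argument of [12]. Otherwise $h\to0$, and $\gamma\ge m/r^2$ gives $h\ge \mathrm{const}/r$. On the other hand, $\gamma\ge4\pi r\varepsilon/3$ gives $h\le \mathrm{const}\cdot r^{-2/(N-1)}$, which is a contradiction.

### A. Radial stability in GR

Define
$$F=e^{\nu+\lambda},\qquad b=\frac{F(1+8\pi r^2P)}{(r-2m)^2},\qquad d\sigma=\frac{4\pi r^2\,|d\varepsilon|}{F\gamma}. \tag{3}$$
Then $F'/F=4\pi r^2(\varepsilon+P)/(r-2m)$ and $e^{-h}/3\le F\le1$. A density jump contributes to $\sigma$ as an interval of $\varepsilon$ traversed at fixed $r$.

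In terms of the Eulerian perturbations $w=\delta m$ and $u=F\,\delta h$, Chandrasekhar's pulsation equation [13] reads
$$dw=u\,d\sigma,\qquad u'+bw=-\omega^2\frac{Fe^{2\lambda-2\nu}}{4\pi r^2(\varepsilon+P)}\,w,\qquad w(0)=w(R)=0 .$$
At a jump these relations are the junction conditions for rapid phase conversion [14]. Multiplying by $w$ and integrating shows that $\omega^2$ has the sign of
$$Q[w]=\int u^2\,d\sigma-\int_0^R b\,w^2\,dr . \tag{4}$$

A star is *stable* if $Q>0$ for every nonzero $w$ that vanishes at both ends, and *unstable* if $Q$ takes a negative value. *Twins* are two stable stars with equal masses and different radii.

Let $(v,p)$ be the static solution, $dv=p\,d\sigma$ and $p'=-bv$, with $v(0)=0$ and $p(0)=1$. For a smooth EoS, $v$ is a positive multiple of $\partial m/\partial h_c$. The next two lemmas are standard in substance (compare [15]).

**Lemma 1.** (a) A star is stable if and only if $v>0$ on $(0,R]$. (b) It is stable if
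$$\Lambda:=\int d\sigma(r)\int_r^R b\,dr'<1 .$$

*Proof.* By the Cauchy-Schwarz inequality, $w(r)^2\le\sigma([0,r])\int_0^ru^2d\sigma$. Hence $Q\ge(1-\Lambda)\int u^2d\sigma$, which is (b).

If $v>0$, then
$$u^2d\sigma-bw^2dr=\Big(u-\frac{pw}{v}\Big)^2d\sigma+d\Big(\frac{pw^2}{v}\Big).$$
The boundary term vanishes at $R$. It vanishes at the centre by the inequality above, since $v\sim\sigma([0,r])$ there. So $Q\ge0$, and equality would require $w\propto v$, which contradicts $w(R)=0$. Conversely, if $v$ has a zero, cutting $v$ off there gives $Q=0$. ∎

We will also use the following *continuity property*. Suppose that a sequence of functions $\varepsilon(h)$ is uniformly Lipschitz and converges uniformly, and that the central values converge. Since $d\sigma/dr=O(r^2)$ and $b=O(r^{-2})$, the equations for $h,m,v,p$ are Volterra equations with bounded kernels. Their solutions therefore converge locally uniformly, and $p>1/2$ on a fixed neighbourhood of the centre. If the radii stay bounded and the limit has $v>0$ for all $r>0$, the stars are eventually stable.

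**Lemma 2.** Let (1) hold with $1\le N<3$. Stars with small $h_c$ are stable, and
$$M\sim c_1h_c^{(3-N)/2},\qquad R\sim c_2h_c^{(1-N)/2},$$
with positive constants $c_1,c_2$. This holds uniformly over any family of EoS for which (1) is uniform. For $N>1$, $M$ is strictly increasing at small $h_c$.

*Proof.* Put $h=h_c\hat h$, $r=(4\pi kh_c^{N-1})^{-1/2}\hat r$ and $m=(4\pi k)^{-1/2}h_c^{(3-N)/2}\hat m$. The relativistic terms are $O(h_c)$, so (2) tends to the Lane-Emden system. Differentiating this scaling with respect to $h_c$ shows that the limit of $v$ is a positive multiple of
$$(3-N)\hat m+(N-1)\hat r\,\hat m'>0 .$$
The continuity property gives stability. For $N>1$ the EoS is $C^1$ at the surface, so $v(R)>0$ means $dM/dh_c>0$. ∎

### B. Types of phase transitions in GR

The unstable branches below all come from a small, dense core. For a core of radius $r_t$, let $m_t$, $h_t$, $P_t$ be the values at its edge. Let $\varepsilon_-$ be the density just outside it, and let $\bar\varepsilon=3m_t/4\pi r_t^3$.

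**Lemma 3.** Fix constants $C,\zeta>0$ and a positive non-decreasing function $\varepsilon_{\min}(h)$. There is $r_*>0$ such that a star is unstable whenever it has a core with $r_t<r_*$ and

1. $h_t,P_t,\varepsilon_-\le C$, and $\varepsilon(h)\ge\varepsilon_{\min}(h)$ for $0<h<h_t$;
2. $h_t+\frac12\ln(1-2m_t/r_t)\ge\zeta$;
3. $\bar\varepsilon\ge(\frac32+\zeta)(\varepsilon_-+P_t)$.

*Proof.* For $r>r_t$, condition 1 and Buchdahl's bound give
$$\gamma-\frac{m_t}{r(r-2m_t)}=\frac{m-m_t}{(r-2m)(r-2m_t)}+\frac{4\pi r^2P}{r-2m}\le C'r,$$
where $C'$ depends only on $C$. By condition 2, $h(r)\ge\zeta-C'r^2/2$. At the fixed radius $r_1=(\zeta/C')^{1/2}$ we thus have $h\ge\zeta/2$. For $r\ge r_1$,
$$\gamma/r^2\le4/r_1^3+36\pi C/r_1 .$$
Hence $\sigma_1:=\sigma((r_1,R])$ is bounded below by a positive constant that depends only on the fixed data.

Next, set $u_0=Fr\gamma$ and $w_0=3m-4\pi r^3\varepsilon\ge0$. Differentiating with (2) gives the exact identities
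$$dw_0=u_0\,d\sigma,\qquad u_0'+bw_0=\frac{2u_0}{r-2m}\ge0 .$$
Take $w=w_0$ in the core, including any jump at its edge. Keep the final value $w_t=4\pi r_t^3(\bar\varepsilon-\varepsilon_-)$ on $(r_t,r_1]$. Beyond $r_1$, let $w$ fall to zero linearly in $\sigma$.

After an integration by parts, the core contributes at most $u_0(r_t)w_t$ to $Q$. Moreover,
$$\frac{u_0(r_t)}{w_t}=\frac{F(r_t)\,\vartheta}{r_t-2m_t},\qquad \vartheta=\frac{\bar\varepsilon+3P_t}{3(\bar\varepsilon-\varepsilon_-)}\le1-\frac{4\zeta}{9+6\zeta},$$
where the inequality is condition 3. Since $b\ge F(r_t)/(r-2m_t)^2$ outside the core,
$$\frac{Q}{w_t^2}\le-F(r_t)\left[\frac{1-\vartheta}{r_t}-\frac1{r_1-r_t}\right]+\frac1{\sigma_1}.$$
As $F(r_t)\ge e^{-C}/3$, this is negative for small $r_t$. ∎

Seidov's criterion [4] follows in the form that we need.

**Lemma 4.** Let $\varepsilon(h)$ be Lipschitz below $h_t$ and jump there from $\varepsilon_-$ to $\varepsilon_+$. Stars with $h_c$ slightly above $h_t$ are unstable if
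$$2\varepsilon_+>3(\varepsilon_-+P_t). \tag{5}$$
They are stable if the opposite strict inequality holds and the star with $h_c=h_t$ is stable.

*Proof.* As $h_c\downarrow h_t$, we have $r_t\to0$, $m_t/r_t\to0$ and $\bar\varepsilon\to\varepsilon_+$. The first claim is then Lemma 3.

For the second, put $j=3(\varepsilon_+-\varepsilon_-)/(\varepsilon_++3P_t)$, which is now less than 1. The jump has $\sigma$-measure $(j+o(1))r_t/F(r_t)$, and the rest of the core has measure $o(r_t)$. Thus $v=(j+o(1))r_t/F(r_t)$ just outside the core. Through $p'=-bv$, this lowers $p$ by at most $j+o(1)$, and by $j+o(1)$ at any fixed $r>0$. Hence $p$ stays positive near the centre, and $(v,p)$ tends to $1-j$ times the solution for $h_c=h_t$. Lemma 1(a) concludes the proof. ∎

## III. Twin stars in Palatini gravity

The metric $g$ and the connection are now independent, and matter couples only to $g$. For $f=\mathcal R+\beta\mathcal R^2$ the field equations are
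$$f'\mathcal R_{\mu\nu}-\tfrac12fg_{\mu\nu}=\kappa^2T_{\mu\nu},\qquad \hat\nabla_\lambda\big(\sqrt{-g}\,f'g^{\mu\nu}\big)=0 . \tag{6}$$
Following [1], we set $\alpha=2\kappa^2\beta$. The trace of (6) gives $\mathcal R=\kappa^2\Theta$, so that
$$\varphi:=f'=1+\alpha\Theta .$$

### A. Stellar structure equations

For $\varphi>0$, the connection is the Levi-Civita connection of $q=\varphi g$. The first equation in (6) becomes Einstein's equation for $q$, sourced by a perfect fluid with
$$\tilde\varepsilon=\frac{\varepsilon+\alpha\Theta^2/4}{\varphi^2},\qquad \tilde P=\frac{P-\alpha\Theta^2/4}{\varphi^2},\qquad \tilde n=\frac{n}{\varphi^{3/2}},\qquad \tilde\mu=\frac{\mu}{\varphi^{1/2}} . \tag{7}$$
Direct computation gives $\tilde\varepsilon+\tilde P=\tilde\mu\tilde n$, together with
$$\tilde\Theta=\frac\Theta\varphi=\frac{1-1/\varphi}{\alpha},\qquad \varphi^2d\tilde P=dP-(\varepsilon+P)\frac{d\varphi}{2\varphi}=\varphi^2\,\tilde n\,d\tilde\mu . \tag{8}$$

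The map (7) is algebraic, so it also holds for time-dependent flows. A Palatini star is therefore a GR star with the effective EoS $\tilde P(\tilde\mu)$, and it has the same radial stability. Since $\varphi=1$ at the surface and outside, $M$ and $R$ are the same for $g$ and $q$.

In the original variables, the equilibrium equation reads
$$P'=-(\varepsilon+P)\tilde\gamma+\tfrac12(\varepsilon+P)(\ln\varphi)', \tag{9}$$
which is just $\nabla_\mu T^{\mu\nu}=0$. Equation (16) in the arXiv version of [1] has $5P-\varepsilon$ in place of the last coefficient, and uses the conformal factor $1+2\alpha\Theta$. We work with (9), and make no quantitative comparison with the curves of [1].

Along the EoS,
$$d\ln\tilde\mu=(c_s^2-D)\,d\ln n,\qquad d\ln\tilde n=(1-3D)\,d\ln n,\qquad D=\frac{\alpha(\varepsilon+P)(1-3c_s^2)}{2\varphi}. \tag{10}$$
We call a state *regular* if $\varphi>0$ and $D<\min(c_s^2,1/3)$. Both $\tilde\mu$ and $\tilde n$ then increase with $n$. Near the surface, $\tilde h=h+O(h^N)$ and $\tilde\varepsilon=\varepsilon(1+O(\varepsilon))$, and the effective EoS satisfies (1) uniformly for bounded $\alpha$.

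A mixed state has $c_s=0$, so if $\varphi>0$ it is regular exactly when $\alpha<0$. For $\alpha>0$, several states can share one value of $\tilde\mu$. The Gibbs condition selects the one with the largest pressure $\tilde P$.

To express this, put $y=\mu^{-2}$, $\tilde y=\tilde\mu^{-2}=\varphi y$ and $W(y)=P/\mu^4$, so that $W'=-y\Theta/2$. The relation $\varphi=1+\alpha\Theta$ says that the bracket below is stationary in $y$, and (7) says that its stationary value is $\tilde P/\tilde\mu^4$. Thus
$$\frac{\tilde P}{\tilde\mu^4}=\max_{y>0}\left[W(y)-\frac{(y-\tilde y)^2}{4\alpha}\right],\qquad\alpha>0 . \tag{11}$$

Here we assume that $W$ is bounded, and consider only values of $\tilde\mu$ for which the maximum is attained. A maximum cannot lie at a kink of $W$, because these kinks are convex. Moreover,
$$\tilde P=\max_\varphi\Big[\varphi^{-2}P(\sqrt\varphi\,\tilde\mu)-\frac{(1-1/\varphi)^2}{4\alpha}\Big]$$
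is a maximum of convex functions of $\tilde\mu$. Hence $\tilde\varepsilon$ is non-decreasing and Section II applies. Equation (11) is the Hopf-Lax formula [16] for $\partial_\alpha W=(\partial_yW)^2$, and first-order PTs are its shocks.

Where the maximizer in (11) jumps, $q$ is continuous with bounded curvature, but $g=q/\varphi$ is discontinuous. This is a weak solution of (6) with no surface layer. Indeed, the first equation contains no derivative of $g$, and the second involves only the continuous density $\sqrt{-q}\,q^{\mu\nu}$.

The junction conditions of [17] assume that $g$ is continuous and so exclude such interfaces. **Our results for $\alpha>0$ allow them.** The stars in Theorems 1(b) and 3(a), where $\alpha<0$, have continuous $g$. For either sign, the Levi-Civita curvature of $g$, which does not enter (6), may be singular at interfaces or at the surface [7, 18].

### B. Phase transitions and the Seidov limit

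Let $c_H$ and $c_E$ be the sound speeds on the two sides of the lowest PT of an admissible EoS.

**Theorem 1.** (a) Let $\alpha>0$, and let the effective EoS be Lipschitz below its first jump. The two states that coexist there satisfy
$$\frac{\mu_+^2}{\varphi_+}=\frac{\mu_-^2}{\varphi_-},\qquad \frac{P_+-\alpha\Theta_+^2/4}{\varphi_+^2}=\frac{P_--\alpha\Theta_-^2/4}{\varphi_-^2}. \tag{12}$$
Stars with a small core are unstable if
$$\frac{2\varepsilon_++\alpha\Theta_+^2/2}{\varphi_+^2}>\frac{3(\varepsilon_-+P_-)}{\varphi_-^2}. \tag{13}$$
They are stable if the opposite strict inequality holds and the star at the onset of the PT is stable. As $\alpha\downarrow0$, the critical jump of the matter EoS is
$$\begin{aligned}\Delta\varepsilon_{\rm crit}=\frac{\varepsilon_H+3P_t}{2}-\frac{\alpha}{16}\Big\{&(\varepsilon_H+3P_t)\Big[\frac{3\varepsilon_H+5P_t}{c_E^2}+\frac{3(\varepsilon_H+P_t)}{c_H^2}\Big]\\&-6\big(2\varepsilon_H^2+17\varepsilon_HP_t+9P_t^2\big)\Big\}+o(\alpha).\end{aligned} \tag{14}$$

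(b) Let $\alpha=-a<0$, and let the hadronic phase be regular up to and including $\mu_t$, as it is for small $a$. If the star at the onset is stable, then a connected branch of stable stars with mixed-phase cores exists for every $\Delta\varepsilon>0$. There is no Seidov limit.

*Proof.* (a) Equations (12) express the continuity of $\tilde\mu$ and $\tilde P$, and (13) is Lemma 4 for the effective EoS.

For small $\alpha$, maximizers in (11) lie within $O(\sqrt\alpha)$ of $\tilde y$. The bracket is strictly concave on each side of the kink, so a single jump occurs near $\mu_t$. At $\alpha=0$, the system (12), written for $\tilde h$ and $\tilde P$, has a Jacobian with respect to $(h_+,h_-)$ of determinant $\Delta\varepsilon\neq0$. Writing $h_\pm=h_t+\alpha\,\delta h_\pm+o(\alpha)$, we find
$$\delta h_+-\delta h_-=\frac{\Delta\varepsilon}2,\qquad (\varepsilon_E+P_t)\,\delta h_+-(\varepsilon_H+P_t)\,\delta h_-=\frac{\Delta\varepsilon}4(\varepsilon_E+\varepsilon_H+2P_t).$$
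The solution is $\delta h_\pm=\pm\Delta\varepsilon/4$. Up to $o(\alpha)$, the left side of (13) minus the right side is then
$$\begin{aligned}2\varepsilon_E-3(\varepsilon_H+P_t)+\alpha\Big[&\frac{\Delta\varepsilon(\varepsilon_E+P_t)}{2c_E^2}+\frac{3\Delta\varepsilon}{4}(\varepsilon_H+P_t)\big(1+c_H^{-2}\big)\\&+\frac{\Theta_E^2}{2}-4\varepsilon_E\Theta_E+6(\varepsilon_H+P_t)\Theta_H\Big].\end{aligned}$$
Inserting $\varepsilon_E=\frac32(\varepsilon_H+P_t)$ in the bracket and solving for the zero gives (14).

(b) In the mixed phase, put $s=\tilde\mu^2/\mu_t^2=1/(1-a\Theta)$. Equations (7) become
$$\tilde P=P_ts^2+\frac{(s-1)^2}{4a},\qquad \tilde\varepsilon=3P_ts^2+\frac{(s-1)(3s+1)}{4a}. \tag{15}$$
The jump is thus replaced by a layer, as in [7]. By (10) and (15), $\tilde\varepsilon(\tilde h)$ is Lipschitz across the onset. Lemma 1(a) and the continuity property give the claim. ∎

By (14), a small positive $\alpha$ lowers the limit for soft phases and raises it when $c_H=c_E=1$.

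### C. Category Ia for positive coupling

Define
$$A(\mu)=\frac{(\mu^2-1)^2}{4P(\mu)},\qquad \alpha_*=\inf_{\mu>1}A(\mu). \tag{16}$$
We assume that
$$\alpha_*<\liminf_{\mu\to\infty}A(\mu). \tag{17}$$
Then $W$ is bounded. By (1), $A\to\infty$ as $\mu\to1$, so $\alpha_*$ is positive and attained. By (11), $\alpha_*$ is the coupling above which matter is self-bound.

Condition (17) is mild. It holds whenever $\Theta\le0$ at large $\mu$, because $A$ is then strictly increasing there. This covers EoS ending in a polytrope with $\Gamma>4/3$ or in a constant $c_s^2>1/3$. It also holds for the single polytrope $P\propto(\mu-1)^{N+1}$, which has no PT and whose minimum lies at $\mu=(N+1)/(3-N)$.

**Theorem 2.** Every admissible EoS satisfying (17) has twin stars for all $\alpha$ in an interval $(\alpha_0,\alpha_*)$.

More precisely, let $\delta=1-\sqrt{\alpha/\alpha_*}$. There are constants $L,c>0$ such that, for small $\delta>0$, every star with
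$$L\delta\le\tilde h_c\le c\,\delta^{1-N/3} \tag{18}$$
is stable and has a stable twin of larger radius. Unstable stars lie between the two. The ratio of their radii tends to infinity as $\delta\to0$.

*Proof.* Put $x=1-y$ and $\eta=1-\tilde y=1-e^{-2\tilde h}$. We must maximize
$$B(x)=W-\frac{(x-\eta)^2}{4\alpha},\qquad W=\frac{x^2}{4A}\le\frac{x^2}{4\alpha_*}\quad(0<x<1),$$
with $W=0$ for $x\le0$. Throughout, $\delta$ and $\eta$ are small. Let $X$ be the largest value of $x$ at which $A=\alpha_*$.

*Step 1: the dilute phase.* By (1), $W''\to0$ as $x\to0$. Fix $x_0\in(0,X)$ such that $2\alpha_*W''<1$ for $x\le x_0$. On this range $B$ is strictly concave. Its maximum there, which we call the dilute state, is positive and of order $\eta^{N+1}$. For $x\ge x_0$,
$$B(x)\le\frac1{4\alpha_*}\left[x^2-\frac{(x-\eta)^2}{(1-\delta)^2}\right],$$
which is negative when $\eta<x_0\delta$. The dilute state is therefore selected for $\tilde h\le x_0\delta/2$. By Lemma 2, the corresponding stars are stable, and their masses fill an interval
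$$0<M\le c'\delta^{(3-N)/2}, \tag{19}$$
with $c'$ independent of $\delta$.

*Step 2: the dense phase.* For $0<x<1$ we have
$$B(x)\le-\frac{x^2}{4}\Big(\frac1{\alpha_*}-\frac1A\Big)+\frac{x\eta}{2\alpha},\qquad B(X)=\frac{X(\eta-X\delta)}{2\alpha_*}+O(\eta^2+\delta^2). \tag{20}$$
Since $\max B\ge0$, the first relation and (17) show that the maximum is attained. They also show that, as $\eta,\delta\to0$, maximizers can accumulate only at $0$ or at minimizers of $A$.

If in addition $\eta/\delta\to\infty$, a maximizer obeys
$$\frac{x\eta}{2\alpha}\ge B(X)=\frac{X\eta}{2\alpha_*}(1+o(1)).$$
Hence $x\to X$. By (8),
$$\tilde\varepsilon=3\tilde P+\frac{x-\eta}{\alpha(1-\eta)}, \tag{21}$$
so $\tilde\varepsilon\to\varepsilon_*:=X/\alpha_*$ in this limit.

*Step 3: the unstable branch.* At $\eta=2\delta$, the value $B(X)$ is positive and of order $\delta$, so it exceeds the dilute maximum. The dilute phase therefore ends at some $\tilde h_t\le2\delta$. Below this point $\tilde\varepsilon$ and $\tilde P$ are $O(\delta^N)$. Above it, (21) and monotonicity give $\tilde\varepsilon\ge x_0/(2\alpha_*)$. Thus (5) holds, and stars just above $\tilde h_t$ are unstable.

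*Step 4: stability of the dense stars.* We drop the tildes. Consider any sequence of stars with $\delta\to0$, $h_c\to0$ and $h_c/\delta\to\infty$. Fix $\theta\in(0,1)$, and let $r_\theta$ be the radius at which $h=\theta h_c$.

By Step 2, $\varepsilon\to\varepsilon_*$ uniformly on $[0,r_\theta]$. Also $P\to0$, and $\gamma\ge4\pi r\varepsilon/3$ gives $r_\theta^2=O(h_c)$. Integrating (2) yields
$$r_\theta^2\sim\frac{3(1-\theta)h_c}{2\pi\varepsilon_*},\qquad \frac{m(r_\theta)}{r_\theta}\sim2(1-\theta)h_c .$$
Outside $r_\theta$ we have $\gamma\ge m(r_\theta)/r^2$, and so
$$1-\frac{r_\theta}{R}\le\frac{\theta}{2(1-\theta)}+o(1).$$
Let $\theta\to0$ slowly along the sequence. Then
$$R^2\sim\frac{3h_c}{2\pi\varepsilon_*},\qquad M\sim\frac{4\pi}{3}\varepsilon_*R^3 .$$
Uniformly over the star, $F\to1$, $\gamma\sim4\pi\varepsilon_*r/3$ and $b\sim r^{-2}$. Therefore
$$\Lambda=\frac{3+o(1)}{\varepsilon_*}\int\Big(1-\frac rR\Big)|d\varepsilon|\le\frac{3+o(1)}{\varepsilon_*}\Big[\varepsilon(0)-\varepsilon(r_\theta)+\Big(1-\frac{r_\theta}R\Big)\varepsilon(0)\Big]\to0 .$$
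By Lemma 1(b), these stars are eventually stable.

Since the sequence was arbitrary, there are constants $L>2$, $h_0$ and $C$ with the following property. For small $\delta$, all stars with $L\delta\le h_c\le h_0$ are stable and satisfy $M\le Ch_c^{3/2}$ and $R\le Ch_c^{1/2}$.

*Step 5: equal masses.* Choose $c$ with $Cc^{3/2}\le c'$. The interval (18) is nonempty for small $\delta$, and each of its stars has a mass in (19). It therefore has a stable dilute twin. As $\delta\to0$, the radius of the dense star tends to zero, while that of its twin diverges by Lemma 2. ∎

To indicate the scale, take the point $(\varepsilon,P)=(348,42)$ MeV/fm³ at $n=2.19\,n_s$ on EoS1 of [1]. With $n_s=0.16$ fm⁻³ and a zero-pressure chemical potential of 930 MeV, it gives $A\approx8.4\times10^2$ km². A free three-flavour quark gas gives $A\to2.1\times10^3$ km² at large $\mu$. That EoS, completed by a surface of the form (1), thus satisfies (17) with $\alpha_*\lesssim840$ km². This corresponds to $\beta\lesssim2\times10^7$ m².

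### D. Category Ia for negative coupling

For $P_t=0$ and $a=1$, the mixed phase (15) reduces to the parameter-free EoS
$$P_0=\tfrac14(s-1)^2,\qquad \varepsilon_0=\tfrac14(s-1)(3s+1),\qquad s=e^{2h}. \tag{22}$$
This is the Colpi-Shapiro-Wasserman EoS of boson stars [19], and it has $N=1$.

Let $z_*$ be the supremum of the surface redshifts $(1-2M/R)^{-1/2}-1$ of its stable stars. Lemma 2 shows that $z_*>0$, which is all that the proofs need. The published numerical value $M/R\approx0.16$ at the maximum mass [20] indicates $z_*\approx0.2$.

**Theorem 3.** Fix an admissible hadronic EoS on $1\le\mu\le\mu_t$, with no density jump before $\mu_t$ and with $\mu_t<1+z_*$.

(a) There are $a_0>0$ and $\tau\in(0,1)$, depending only on the hadronic EoS, with the following property. Whatever the exotic phase is, Palatini gravity has twin stars whenever $\Theta_E=\varepsilon_E-3P_t>0$ and
$$\tau/\Theta_E\le-\alpha\le a_0 . \tag{23}$$
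The twins have continuous metric $g$ and are separated by unstable stars.

(b) Suppose that $M$ is strictly increasing along the hadronic branch in GR, as it is for $\mu_t$ close to 1. Let $0<12c_0^2<1-\mu_t^{-2}$. Then there is $\mu_S>\mu_t$ such that GR has no twins if $\varepsilon_E$ is large enough and the exotic phase is causal with $c_s\le c_0$ on $(\mu_t,\mu_S)$.

*Proof.* (a) Choose a stable star of the EoS (22), with central value $s_c$, mass $M_0$ and radius $R_0$, such that
$$\mu_t\sqrt{1-2M_0/R_0}<1 . \tag{24}$$
Put $\tau=1-1/s_c$ and $a=-\alpha$. If $a\Theta_E\ge\tau$, the mixed phase extends at least to $s=s_c$. The Palatini star with this central value contains only hadronic and mixed states. These are regular for small $a$, so $g$ is continuous. The exotic phase plays no further role.

Measure lengths in units of $\sqrt a$ and let $a\to0$. The rescaled density $a\tilde\varepsilon(\tilde h)$ is uniformly Lipschitz. By (15), it converges uniformly to $\varepsilon_0(\tilde h-h_t)$ for $\tilde h>h_t$, and to zero below $h_t$. The limiting solution is the chosen star, surrounded by a massless envelope in which
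$$\tilde h=h_t+\frac12\ln\frac{1-2M_0/R_0}{1-2M_0/r}.$$
By (24), $\tilde h$ crosses zero at a finite radius. The limiting $v$ is positive in the core and constant in the envelope. By the continuity property, the Palatini star is stable for small $a$, with $M\sim\sqrt a\,M_0$ and $R=O(\sqrt a)$.

Lemma 2 supplies a stable hadronic star of the same mass. Its radius diverges as $a\to0$, so the two stars are twins.

Finally, choose a central value $s'\in(1,s_c)$ so close to 1 that (24) is strictly reversed. The corresponding mixed core has $r_t=O(\sqrt a)$ and $\bar\varepsilon$ of order $1/a$. It satisfies all three conditions of Lemma 3, so this intermediate star is unstable for small $a$.

(b) We show that every GR star with an exotic core is unstable. Let $r_t$ be the core radius, and let $r_S\ge0$ be the radius of the region where $\mu>\mu_S$. For $\varepsilon_E\ge P_t$, causality gives $P\le\varepsilon$ in the core. Between $r_S$ and $r_t$ we also have $P-P_t\le c_0^2\varepsilon$.

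Integrate $[4\pi r^3(P-P_t)]'$ over the core and use $|P'|\ge\varepsilon m/r^2$. This gives
$$\frac{m_t^2}{2r_t}\le\int_0^{r_t}4\pi r^3|P'|\,dr=3\int_0^{r_t}4\pi r^2(P-P_t)\,dr\le3c_0^2m_t+3m(r_S).$$
In the core $4\pi r^3P\le3m$, so Buchdahl's bound gives $r\gamma\le16$. Hence $r_S/r_t\le(\mu_t/\mu_S)^{1/16}$. Using also $m(r_S)\le4r_S/9$, we obtain
$$\Big(\frac{m_t}{r_t}\Big)^2\le6c_0^2\,\frac{m_t}{r_t}+\frac83\Big(\frac{\mu_t}{\mu_S}\Big)^{1/16}.$$
For large $\mu_S$, the ratio $m_t/r_t$ is thus at most slightly above $6c_0^2$. By the choice of $c_0$, condition 2 of Lemma 3 holds uniformly in $h_c$.

Furthermore, $\bar\varepsilon\ge\varepsilon_E$, and Buchdahl's bound gives $r_t^2\le1/(3\pi\varepsilon_E)$. For large $\varepsilon_E$, Lemma 3 therefore applies at every central pressure above $P_t$. All stable stars are then hadronic, and no two of them have the same mass. ∎

**Corollary.** There is a causal EoS that has no twins in GR, but has twins in Palatini gravity for an interval of negative $\alpha$ and for an interval of positive $\alpha$.

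*Proof.* Take a causal hadronic polytrope with $\mu_t$ close to 1. Complete it as in Theorem 3(b), with $c_s=1$ above $\mu_S$ and with $\Theta_E>\tau/a_0$. Then (23) is a nonempty interval. Since $\Theta<0$ at large $\mu$, condition (17) holds and Theorem 2 applies. ∎

### E. Categories I to IV without a phase transition

The twins constructed so far are light. Twins at ordinary neutron star masses, in the categories I to IV of [1, 3], also need no first-order PT in the matter EoS.

**Proposition.** Let $\mathcal E$ be an admissible EoS on a bounded range of $\mu$, possibly with first-order PTs. For every small $\alpha>0$ there is an EoS $\mathcal E'$ with no first-order PT whose Palatini stars have exactly the masses, radii and stability of the GR stars of $\mathcal E$. If $\sup c_s<1$ for $\mathcal E$, then $\mathcal E'$ is causal.

*Proof.* Let $\mathcal E'$ be the image of $\mathcal E$ under (7) with coupling $-\alpha$. For small $\alpha$, all states of $\mathcal E$ are regular for this coupling, including the mixed ones. By (10), $\mathcal E'$ has no jump, and its sound speed is uniformly close to that of $\mathcal E$.

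The function $W_{\mathcal E}(y)+(y-y')^2/4\alpha$ has $y$-derivative $[(1-\alpha\Theta)y-y']/2\alpha$, which is increasing by regularity. It is therefore convex, and its minimum is $W_{\mathcal E'}(y')$. Hence
$$W_{\mathcal E'}(y')-\frac{(y-y')^2}{4\alpha}\le W_{\mathcal E}(y),$$
with equality at corresponding states. By (11), the effective EoS of $\mathcal E'$ at coupling $\alpha$ is $\mathcal E$. ∎

## IV. Conclusions

We have turned the numerical example of category Ia in [1] into existence theorems, with radial stability proved. The two signs of the coupling act in different ways.

- **Positive $\alpha$.** Gravity acts as an attraction between the constituents of matter and can itself drive a first-order PT. Every admissible EoS satisfying (17) has twins just below the explicit coupling (16). The Seidov limit is given exactly by (12) and (13), and to first order by (14).
- **Negative $\alpha$.** A density jump becomes a layer with its own effective pressure, and the Seidov limit disappears. For a strong PT with $\mu_t<1+z_*$, cores made of this layer form a second stable branch that does not depend on the exotic phase.

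Equation (10) also bears on the difficulties with negative traces reported in [1]. For $\alpha<0$, a state with $\varphi>0$ can fail to be regular only if $c_s^2>1/3$, and it fails exactly when $D\ge1/3$. The obstruction is set by the stiffness of matter, and the sign of the trace enters only through $\varphi$.

Three limitations should be stated. First, the results for $\alpha>0$ admit interfaces across which $g$ is discontinuous. Second, only radial stability is treated. Third, Theorems 2 and 3 are proved in limits where the twins are light and have very different radii, and we give no numerical values for $\alpha_0$ or $a_0$. In particular, we have not proved that an EoS without twins in GR acquires them near $2M_\odot$. Equations (7) and (11) reduce that question to an ordinary TOV integration.

The Proposition shows that this degeneracy persists at all masses. If Palatini gravity is allowed, masses and radii alone cannot establish that dense matter has a first-order phase transition.

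## References

[1] E. Lope-Oter and A. Wojnar, JCAP 01 (2025) 054, arXiv:2402.03914.

[2] U. H. Gerlach, Phys. Rev. 172, 1325 (1968); N. K. Glendenning and C. Kettner, Astron. Astrophys. 353, L9 (2000).

[3] M. G. Alford, S. Han and M. Prakash, Phys. Rev. D 88, 083013 (2013); J.-E. Christian, A. Zacchi and J. Schaffner-Bielich, Eur. Phys. J. A 54, 28 (2018).

[4] Z. F. Seidov, Sov. Astron. 15, 347 (1971); L. Lindblom, Phys. Rev. D 58, 024008 (1998).

[5] P. Navarro Moreno, A. Wojnar and F. J. Llanes-Estrada, arXiv:2409.16201.

[6] H.-J. Kuan, A. T.-L. Lam, J. Noronha-Hostler and N. Yunes, arXiv:2605.26228.

[7] Y.-H. Sham, P. T. Leung and L.-M. Lin, arXiv:1304.0550.

[8] R. Balkin, J. Serra, K. Springmann, S. Stelzl and A. Weiler, arXiv:2307.14418; T. D. Lee and G. C. Wick, Phys. Rev. D 9, 2291 (1974).

[9] T. Delsate and J. Steinhoff, Phys. Rev. Lett. 109, 021101 (2012); V. I. Afonso, G. J. Olmo and D. Rubiera-Garcia, Phys. Rev. D 97, 021503 (2018).

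[10] T. Morone, S. Negro and R. Tateo, arXiv:2401.16400.

[11] H. A. Buchdahl, Phys. Rev. 116, 1027 (1959).

[12] T. Ramming and G. Rein, SIAM J. Math. Anal. 45, 900 (2013).

[13] S. Chandrasekhar, Astrophys. J. 140, 417 (1964); B. K. Harrison, K. S. Thorne, M. Wakano and J. A. Wheeler, *Gravitation Theory and Gravitational Collapse* (University of Chicago Press, 1965).

[14] P. Haensel, J. L. Zdunik and R. Schaeffer, Astron. Astrophys. 217, 137 (1989); A. V. Yudin, T. L. Razinkova and D. K. Nadyozhin, arXiv:1702.04546.

[15] M. Hadžić and Z. Lin, arXiv:2006.09749.

[16] L. C. Evans, *Partial Differential Equations* (American Mathematical Society, 2010), Chap. 3.

[17] G. J. Olmo and D. Rubiera-Garcia, arXiv:2007.04065.

[18] E. Barausse, T. P. Sotiriou and J. C. Miller, Class. Quantum Grav. 25, 062001 (2008).

[19] M. Colpi, S. L. Shapiro and I. Wasserman, Phys. Rev. Lett. 57, 2485 (1986).

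[20] P.-H. Chavanis and T. Harko, arXiv:1108.3986.
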